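\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Widim}{Widim}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\pp}{pp}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}

\begin{document}
\title[The Optimal Fiber Bound for Equivariant Maps]{The Optimal Fiber Bound for Equivariant Maps into Cubical Shifts and Band-Limited Function Spaces}
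\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gutman and Wang proved that a system with the marker property and mean dimension $m<D$ maps equivariantly into $([0,1]^D)^{\Z}$ with at most $\lfloor D/(D-m)\rfloor$ points in each fiber. We show that this Hurewicz bound can be lowered, and that for all $m$ and $D$ the optimal bound is the largest prime power not exceeding $D/(D-m)$. The same answer holds for band-limited targets, and for actions of amenable groups with the uniform Rokhlin property and comparison. Minimal systems attain it. We also prove that a generic equivariant map satisfies the Hurewicz bound for every $\Z$-action, with no marker assumption, when $m$ is Meyerovitch's dynamical dimension. For generic maps the Hurewicz bound is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a theorem of classical dimension theory \cite[p.~124]{Kur}.

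\begin{thm}[Hurewicz]\label{thm:H}
If $X$ is a compact metrizable space of dimension $m<D$, then a dense $G_\delta$ set of maps in $C(X,\R^D)$ have at most $\lfloor D/(D-m)\rfloor$ points in every fiber.
\end{thm}

The dynamical version concerns equivariant maps from a system $(X,T)$ of mean dimension $m<D$ into the shift $([0,1]^D)^{\Z}$. For minimal systems, Levin \cite{Lev} obtained the fiber bound $\lfloor\frac D{D-m}\rfloor\frac D{D-m}$ and suggested that $\lfloor\frac D{D-m}\rfloor$ should be the right one. Gutman and Wang \cite{GW} reached this number for all systems with the marker property.

We determine the best possible bound. For $t\ge1$, let
\[
\pp(t):=\text{the largest prime power not exceeding }t,
\]
where $1$ counts as a prime power. We work with a countably infinite amenable group $G$ and with free actions that have the uniform Rokhlin property and comparison, abbreviated URPC. For $G=\Z$, and for every abelian $G$, \emph{URPC is equivalent to the marker property} \cite[Corollary~E]{Nar}.

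\begin{mainthm}\label{main:1}
Let $D\in\N$, $0\le m<D$ and $q=\pp\bigl(D/(D-m)\bigr)$.
\begin{enumerate}
\item Every $G$-system $X$ with URPC and mean dimension $m$ admits an equivariant continuous map $X\to([0,1]^D)^G$ with at most $q$ points in every fiber.
\item There is a minimal $G$-system $X$ with URPC and mean dimension $m$ such that every equivariant continuous map $X\to([0,1]^D)^G$ has a fiber with at least $q$ points.
\end{enumerate}
\end{mainthm}

This improves the bound of \cite{GW} whenever $\lfloor D/(D-m)\rfloor$ is one of $6,10,12,14,15,\dots$. For $(m,D)=(5,6)$ the optimal bound is $5$, and for $(m,D)=(35,36)$ it is $32$.

\subsection{Band-limited signals.}
We use the convention $\widehat\varphi(\xi)=\int\varphi(t)e^{-2\pi\ii t\xi}\,dt$, extended to tempered distributions. For $a>0$, let $B_1(a)$ consist of the continuous $\varphi:\R\to[-1,1]$ with $\supp\widehat\varphi\subset[-a/2,a/2]$. With the topology of locally uniform convergence it is compact and metrizable \cite[Lemma~2.3]{GT}, and $\Z$ acts on it by translation.

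\begin{mainthm}\label{main:2}
Let $0\le m<a$ be real numbers and $q=\pp\bigl(a/(a-m)\bigr)$.
\begin{enumerate}
\item Every system $(X,T)$ with the marker property and mean dimension $m$ admits an equivariant continuous map $X\to B_1(a)$ with at most $q$ points in every fiber.
\item There is a minimal system $(X,T)$ with the marker property and mean dimension $m$ such that every equivariant continuous map $X\to B_1(a)$ has a fiber with at least $q$ points.
\end{enumerate}
\end{mainthm}

\subsection{Removing the marker property.}
The hypothesis cannot simply be deleted: some free $\Z$-actions of mean dimension zero embed in no cubical shift \cite{DL}. For general systems we therefore use Meyerovitch's dynamical dimension $\dim(X,T)$, which equals the mean dimension under the marker property \cite[Theorem~9.2]{Mey}. For $f\in C(X,\R^D)$ write $I_f(x)=(f(T^kx))_{k\in\Z}$.

\begin{mainthm}\label{main:3}
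Let $D\in\N$, $0\le m<D$ and $K=\lfloor D/(D-m)\rfloor$.
\begin{enumerate}
\item Let $T$ be any homeomorphism of a compact metrizable space $X$ with $\dim(X,T)=m$. The maps $f$ for which every fiber of $I_f$ has at most $K$ points form a dense $G_\delta$ subset of $C(X,\R^D)$.
\item There are a system with the marker property and $\dim(X,T)=m$, and a nonempty open set of $f\in C(X,\R^D)$, for which $I_f$ has a fiber with at least $K$ points.
\end{enumerate}
\end{mainthm}

Thus Levin's number is exactly right for generic maps, and the maps of Main Theorem~\ref{main:1} need not be dense. For arbitrary systems of dynamical dimension $m$, the best bound achievable by \emph{some} map lies between $\pp(K)$ and $K$. It can exceed $\pp(K)$ (Remark~\ref{rem:six}), and we do not determine it in general.

\subsection{Relation to earlier work.}
When $m<D/2$, Main Theorem~\ref{main:1}(1) is the embedding theorem of \cite{GT,GQT,Nar}; a generic version is in \cite{GL}. The case $m=D/2$ of part (2) is the non-embedding example of \cite{LT,JPQ}. The case $K=1$ of Main Theorem~\ref{main:3}(1) is due to Shi \cite{Shi}. A footnote in \cite{GW} reports that a paper cited there as [GLLM26] proves that the maps of \cite[Main Theorem~1]{GW} are generic. We have not seen that paper.

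Prime powers enter through the topological Tverberg problem. The upper bound uses an equivariant map of Avvakumov, Karasev and Skopenkov \cite{AKS}, extending work of \"Ozaydin \cite{Oz}. We observe that with this map two extra coordinates split all well-separated fibers of maximal size $r$, provided that $r$ is not a prime power. In a dynamical system these coordinates can be recorded arbitrarily rarely. Gromov \cite{Gro} asked whether $r$-fold points can be avoided, for such $r$, by maps of $(r-1)n$-dimensional compacta into $\R^{rn}$; see \cite[Problem~4.7]{Sko}. Main Theorem~\ref{main:1} answers the dynamical analogue affirmatively, but not the original question.

Several other ingredients are borrowed. Storing boundary information inside large tiles comes from \cite{GT,GQT}, its combination with Hurewicz's theorem from \cite{GW}, and the encoding of towers on a small set from \cite{Nar}. The lower bound combines the constraint method of \cite{Gro,BFZ} with a construction in the style of \cite{LW,LT}. Main Theorem~\ref{main:3} starts from the coding by a partition of unity used in \cite{Shi}. In place of Shi's linear perturbations we use a gap theorem of Beurling type and a parameter count like those for delay embeddings \cite{SYC}.

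Section~\ref{sec:pre} collects definitions and tools. Section~\ref{sec:main} states the main proposition and deduces part (1) of Main Theorems~\ref{main:1} and~\ref{main:2}. Sections~\ref{sec:castle} and~\ref{sec:proof} prove the proposition. Section~\ref{sec:sharp} constructs the minimal examples, and Section~\ref{sec:nomarker} proves Main Theorem~\ref{main:3}.

\section{Preliminaries}\label{sec:pre}

A \emph{$G$-system} is a nonempty compact metric space $(X,d)$ on which $G$ acts by homeomorphisms. The letter $\mu$ always ranges over its invariant Borel probability measures. We put $[n]=\{1,\dots,n\}$ and $\supp\varphi=\overline{\{\varphi\ne0\}}$. For a map $\varphi$ on $X$, the orbit map $I_\varphi(x)=(\varphi(gx))_{g\in G}$ is equivariant for the shift $(hy)_g=y_{gh}$. A tuple is \emph{$\eps$-separated} if its entries are pairwise at distance at least $\eps$.

\subsection{Mean dimension and URPC.}
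A nonempty finite set $F\subset G$ is \emph{$(E,\eta)$-invariant} if $|EF\triangle F|<\eta|F|$. A statement holds for \emph{sufficiently invariant} $F$ if it holds for all $(E,\eta)$-invariant $F$, for some nonempty finite $E$ and some $\eta>0$. Right translation preserves invariance.

A continuous map is an \emph{$\eps$-embedding} if its fibers have diameter less than $\eps$. Let $\Widim_\eps(X,d)$ be the least dimension of a finite simplicial complex that receives an $\eps$-embedding of $X$, and let $d_F(x,y)=\max_{g\in F}d(gx,gy)$. Then
\[
\mdim X=\lim_{\eps\to0}\lim_F\frac{\Widim_\eps(X,d_F)}{|F|},
\]
where $F$ becomes more and more invariant \cite{LW}. For a homeomorphism $T$, the \emph{dynamical dimension} \cite{Mey} is
\[
\dim(X,T)=\sup_{\mathcal U}\inf_{\mathcal V}\sup_\mu\int\Bigl(\sum_{V\in\mathcal V}1_V-1\Bigr)d\mu,
\]
where $\mathcal U$ runs over finite open covers and $\mathcal V$ over their finite open refinements.

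\begin{lem}\label{lem:avg}
Let $\varphi$ be bounded and upper semicontinuous, with $\int\varphi\,d\mu<c$ for all $\mu$. Then for sufficiently invariant $F$ we have $\sum_{g\in F}\varphi(gx)<c|F|$ for all $x\in X$.
\end{lem}

\begin{proof}
Otherwise a weak$^*$ limit of measures $|F|^{-1}\sum_{g\in F}\delta_{gx}$ is invariant and gives $\varphi$ integral at least $c$.
\end{proof}

The same compactness argument shows that a closed set $C$ with $\mu(C)<\theta$ for all $\mu$ has a closed neighborhood with this property.

\begin{defn}[\cite{Nar}]
A free $G$-system has \emph{URPC} if the following hold.
\begin{enumerate}
\item For all $E$ and $\eta$ there are finitely many open sets $V_i$ and $(E,\eta)$-invariant sets $S_i$ such that the \emph{levels} $sV_i$, $s\in S_i$, are pairwise disjoint, and the complement of their union has measure less than $\eta$ for all $\mu$. Such a family is called a \emph{castle}.
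\item (Comparison.) If $A$ is closed, $B$ is open and $\mu(A)<\mu(B)$ for all $\mu$, then $A$ is covered by finitely many open sets $U_l$ having pairwise disjoint translates $g_lU_l\subset B$.
\end{enumerate}
\end{defn}

A system $(X,T)$ has the \emph{marker property} if for every $N$ some open set meets every orbit and is disjoint from its first $N$ translates. As noted, this is URPC for $G=\Z$. We need two more facts from \cite[Section~3]{Nar}: URPC passes to extensions, and it holds if the castles in (1) can be chosen to cover $X$. Every $G$ has a free minimal action on the Cantor set with such castles \cite{CJ}.

\subsection{Finite-dimensional tools.}

\begin{lem}[{\cite[Lemma~2.5]{GQT}}]\label{lem:approx}
Let $\Pi$ be an $\eps$-embedding of a compact metric space $(X,d)$ into a finite simplicial complex $P$. Let $f:X\to\R^n$ be continuous, with $\|f(x)-f(y)\|_\infty<\delta$ whenever $d(x,y)<\eps$. Then $\|f-H\circ\Pi\|_\infty<\delta$ for some continuous $H:P\to\R^n$.
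\end{lem}

The next lemma is a variant of \cite[Lemma~2.3]{GW}.

\begin{lem}\label{lem:proj}
Let $P$ be a compact polyhedron, $J$ a finite set and $K\in\N$. A dense set of maps $H\in C(P,\R^J)$ have the following property: for every $A\subset J$ with $K|A|>(K+1)\dim P$, the projection of $H$ to $\R^A$ is at most $K$-to-one.
\end{lem}

\begin{proof}
For such $A$ we have $|A|>\dim P$ and $|A|/(|A|-\dim P)<K+1$. Apply Theorem~\ref{thm:H} to the first factor of $C(P,\R^A)\times C(P,\R^{J\setminus A})$, and intersect the finitely many resulting dense $G_\delta$ sets.
\end{proof}

We quote three results of equivariant topology. Here $\Gamma^{*L}$ is the $L$-fold join of a finite group $\Gamma$, a free $\Gamma$-complex of dimension $L-1$.

\begin{thm}\label{thm:top}\leavevmode
\begin{enumerate}
\item \cite[Theorem~2.2]{AKS} If $r$ is not a prime power, every compact polyhedron with a free piecewise linear action of the symmetric group $\Sigma_r$ maps equivariantly to $(\R^2)^r\setminus\{(y,\dots,y):y\in\R^2\}$.
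\item \cite{Oz,Vol} Let $\Gamma=(\Z/p)^k$ with $p$ prime, and let $V$ be a real representation of $\Gamma$ without nonzero fixed vectors. If $\dim V<L$, every equivariant continuous map $\Gamma^{*L}\to V$ has a zero.
\item \cite{BSS} Let $\Delta$ be a simplex of dimension $N\ge q\ge2$. The union of all products of $q$ pairwise disjoint faces of $\Delta$ is an $(N-q)$-connected subcomplex of the $q$-fold product of $\Delta$, of dimension $N-q+1$.
\end{enumerate}
\end{thm}

\subsection{Sequences with a spectral gap.}
Let $F\not\equiv0$ be a bounded continuous function on $\R$ with $\supp\widehat F\subset[-\beta/2,\beta/2]$. It extends to an entire function with $|F(z)|\le\|F\|_\infty e^{\pi\beta|\operatorname{Im}z|}$, and
\begin{equation}\label{eq:entire}
\liminf_{R\to\infty}\frac{\#\{x\in[-R,R]:F(x)=0\}}{2R}\le\beta,
\qquad
\int_\R\frac{\log|F(x)|}{1+x^2}\,dx>-\infty.
\end{equation}
The first inequality follows from Jensen's formula; for the second see \cite[Chapter~III]{Koo}. A bounded sequence $(c_k)_{k\in\Z}$ has a \emph{spectral gap of length} $\ell\in(0,1]$ if the distribution $\widehat c(\xi)=\sum c_ke^{-2\pi\ii k\xi}$ vanishes on an open arc of $\R/\Z$ of that length. Part (2) of the next lemma is a form of Beurling's gap theorem; compare \cite[Chapter~VII]{Koo}.

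\begin{lem}\label{lem:gap}
A bounded sequence $c$ with a spectral gap of length $\ell$ is zero in each of the following cases.
\begin{enumerate}
\item $\limsup_{R\to\infty}\#\{|k|\le R:c_k\ne0\}/(2R)<\ell$.
\item For some $\gamma>0$ and infinitely many $N$, we have $|c_k|\le e^{-N}$ on a block of $\lceil\gamma N\rceil$ consecutive integers in $[N/2,2N]$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\beta=1-\ell$. After multiplying $c$ by a character, $\widehat c$ is supported in $[-\beta/2,\beta/2]+\Z$. Choose $\eta>0$ and a Schwartz function $\chi$ such that $\supp\widehat\chi\subset(-1/2,1/2)$ and $\widehat\chi=1$ on $[-\beta/2-\eta,\beta/2+\eta]$. Then $F(x)=\sum_kc_k\chi(x-k)$ is bounded, has spectrum in $[-\beta/2,\beta/2]$, and satisfies $F(k)=c_k$. In case (1) its zeros have lower density greater than $\beta$, so $F=0$ by \eqref{eq:entire}.

For case (2), let $s(y)=(\sin y)/y$, $x\in\R$ and $p\in\N$. Multiplying $F(y)$ by $s(\eta(y-x)/p)^p$ enlarges its spectrum by at most $\eta/(2\pi)$ on each side. The product is therefore recovered from its integer samples by the kernel $\chi$. Evaluating at $y=x$ gives
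\[
F(x)=\sum_kc_k\,s\bigl(\eta(k-x)/p\bigr)^p\chi(x-k).
\]
Let $N$ be large, let $x$ lie in the middle third of the real interval spanned by the block, and take $p=\lfloor\eta\gamma N/(4e)\rfloor$. For $k$ outside the block we have $|k-x|\ge\gamma N/4$, so the middle factor has modulus at most $e^{-p}$. Hence $|F(x)|=O(e^{-N}+e^{-p})$. Each such interval contributes at most a fixed negative amount to the integral in \eqref{eq:entire}, and infinitely many of them are disjoint. Since $\log|F|$ is bounded above, $F=0$.
\end{proof}

\section{Main Proposition}\label{sec:main}

\begin{defn}
A function $\psi\in C(X,[0,1])$ is \emph{$\theta$-sparse} if $\mu(\supp\psi)<\theta$ for all $\mu$. Functions $\psi_k$ \emph{determine} a function $\varphi$ if the equalities $I_{\psi_k}(x)=I_{\psi_k}(y)$, for all $k$, imply $I_\varphi(x)=I_\varphi(y)$.
\end{defn}

Both upper bounds come from one statement, which produces a main signal $u$ and a sparse auxiliary signal $h$.

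\begin{prop}[Main Proposition]\label{prop:main}
Let $X$ be a $G$-system with URPC and $m=\mdim X<a$. Let $n\ge a$ be an integer and $\theta>0$. There are $u\in C(X,[0,1]^n)$, a $\theta$-sparse function $h$ and a number $a'<a$ such that:
\begin{enumerate}
\item $u=0$ on $\supp h$;
\item if $I_h(x)=I_h(y)$, then for sufficiently invariant $F$,
\[
\#\{(g,j)\in F\times[n]:u_j(gx)\ne u_j(gy)\}\le a'|F|;
\]
\item every fiber of $(I_u,I_h)$ has at most $\pp\bigl(a/(a-m)\bigr)$ points.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Main Theorem~\ref{main:1}(1), assuming Proposition~\ref{prop:main}]
Take $a=n=D$ and put $f=(u_1-h,u_2,\dots,u_D):X\to[-1,1]^D$. By (1), $u_1$ and $h$ are the positive and negative parts of $f_1$. So $I_f$ has the same fibers as $(I_u,I_h)$. Rescaling the cube finishes the proof.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:2}(1), assuming Proposition~\ref{prop:main}]
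Choose $m<a_1<a_2<a$ with $a-a_2<1$ and $\lfloor a_1/(a_1-m)\rfloor=\lfloor a/(a-m)\rfloor$. Apply the proposition with $a_1$ in place of $a$, with $n\ge a$, and with $4\theta<a-a_2$. Take real even Schwartz functions $\chi_1,\chi_2$ whose Fourier transforms are nonzero exactly on $\{|\xi|<a_1/2\}$ and on $\{a_2/2<|\xi|<a/2\}$, respectively. Define
\[
f(x)(t)=\sum_{k\in\Z}\sum_{j=1}^nu_j(T^kx)\,\chi_1\Bigl(t-k-\frac jn\Bigr)+\sum_{k\in\Z}h(T^kx)\,\chi_2(t-k).
\]
By rapid decay, a small multiple of $f$ is an equivariant continuous map into $B_1(a)$.

Suppose $f(x)=f(y)$. The two sums have disjoint spectra, so they agree separately. The sequence $h(T^kx)-h(T^ky)$ therefore has a spectral gap of length $(a-a_2)/2$. Its support has upper density at most $2\theta$ by Lemma~\ref{lem:avg}, so it vanishes by Lemma~\ref{lem:gap}(1). Likewise $c_{nk+j}=u_j(T^kx)-u_j(T^ky)$ has a spectral gap of length $a_1/n$. By (2) its support has upper density at most $a'/n<a_1/n$, so $c=0$. Now apply (3).
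\end{proof}

\section{Castles and sparse functions}\label{sec:castle}

In this section and the next, $X$ is a $G$-system with URPC and mean dimension $m$. We first describe a castle by sparse functions. We then pack countably many sparse functions into one. Both steps adapt the encoding method of \cite{Nar}.

\begin{lem}\label{lem:castle}
Let $0<\theta<1$. There are finite families of sets $S_i'\subset S_i\subset G$, functions $\rho_i,\sigma_l\in C(X,[0,1])$ and elements $g_l\in G$, with the $S_i$ as invariant as prescribed, such that:
\begin{enumerate}
\item $0<|S_i'|<\theta|S_i|$, and the sets $s\supp\rho_i$, over all $i$ and $s\in S_i$, are pairwise disjoint;
\item the sets $g_l\supp\sigma_l$ are pairwise disjoint subsets of $\bigcup_iS_i'\{\rho_i>0\}$;
\item $X=\bigcup_iS_i\{\rho_i>0\}\cup\bigcup_l\{\sigma_l>0\}$;
\item $\sum_i|S_i|\,\mu(\{\rho_i>0\})>1-\theta$ for all $\mu$;
\item $\sum_i\rho_i$ is $\theta$-sparse, and four $\theta$-sparse functions determine all $\rho_i$ and $\sigma_l$.
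\end{enumerate}
\end{lem}

\begin{proof}
Take a castle $(S_i,V_i)$ with $|S_i|>4/\theta$ whose complement $A$ has measure less than $\theta/4$ for all $\mu$. Choose $S_i'$ with $\theta/2\le|S_i'|/|S_i|<\theta$. Then $\mu(A)<\mu(\bigcup S_i'V_i)$ for all $\mu$, and comparison gives sets $U_l$ and elements $g_l$. Choose $\sigma_l$ supported in $U_l$ with $\sum\sigma_l>0$ on $A$. The compact set
\[
A'=\Bigl\{\sum_l\sigma_l=0\Bigr\}\cup\bigcup_lg_l\supp\sigma_l
\]
lies in the disjoint union of the open levels, so it meets each level in a compact set. Choose $\rho_i$ supported in $V_i$ and positive on $V_i\cap S_i^{-1}A'$. This gives (1)--(3).

By (1), $\sum_i|S_i'|\mu(\supp\rho_i)<\theta$. So by (2), both $\sum_i\mu(\supp\rho_i)$ and $\sum_l\mu(\supp\sigma_l)$ are less than $\theta$. With (3) this gives (4). Index both families by positive integers. The four functions
\[
\sum_i\rho_i,\qquad\sum_i\frac{\rho_i}i,\qquad\sum_l\sigma_l\circ g_l^{-1},\qquad\sum_l\frac{\sigma_l\circ g_l^{-1}}l
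\]
are $\theta$-sparse. At each point, at most one term of each sum is nonzero, and the ratio within a pair identifies its index. This proves (5).
\end{proof}

Call an open set $O$ \emph{full} if $GO=X$. Finitely many translates of $O$ then cover $X$, so $\inf_\mu\mu(O)>0$. By (2) and (3), the set $\{\sum\rho_i>0\}$ is full.

\begin{prop}\label{prop:pack}
For every $\theta>0$ there are a closed set $C$ with $\mu(C)<\theta$ for all $\mu$, and numbers $\theta_k>0$, $k\in\N$, with the following property. If $\psi_k$ is $\theta_k$-sparse for each $k$, then some $h\in C(X,[0,1])$ supported in $C$ determines all the $\psi_k$.
\end{prop}

\begin{proof}
Fix $\gamma\in G\setminus\{e\}$. For each $\eta>0$ there is a closed set $A$ with full interior such that $\mu(A)<\eta$ for all $\mu$, $A\cap\gamma A=\varnothing$, and $A\cap\gamma^2A=\varnothing$ unless $\gamma^2=e$. Indeed, use Lemma~\ref{lem:castle} and take $A=\bigcup_is_i\supp\rho_i$ with $s_i,\gamma s_i,\gamma^2s_i\in S_i$.

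Every full set $O$ contains two disjoint full sets. To see this, take $2\eta<\inf_\mu\mu(O)$ and apply comparison to $A\cup\gamma A$ and $O$. The sets $\bigcup_lg_l(U_l\cap\Int A)$ and $\bigcup_lg_l(U_l\cap\gamma\Int A)$ are as required.

Now fix $A$ with $\eta=\theta/2$ and let $C=A\cup\gamma A$. Repeated splitting gives pairwise disjoint full sets $O_k\subset A$. Put $\theta_k=\inf_\mu\mu(O_k)$.

Let $\psi_k$ be $\theta_k$-sparse. Comparison and a partition of unity give a finite decomposition $\psi_k=\sum_l\psi_{kl}$ into nonnegative continuous functions, and elements $g_{kl}$, such that the sets $g_{kl}\supp\psi_{kl}$ are disjoint subsets of $O_k$. Choose distinct numbers $c_{kl}\in(0,1)$ and define the continuous functions
\[
w=\sum_{k,l}2^{-k}\psi_{kl}\circ g_{kl}^{-1},\qquad
w'=\sum_{k,l}2^{-k}c_{kl}\,\psi_{kl}\circ g_{kl}^{-1},\qquad
h=w+w'\circ\gamma^{-1}.
\]
On $P=\{w>0\}=\{w'>0\}\subset A$ the ratio $w'/w$ identifies the nonzero term. So $w$ and $w'$ determine every $\psi_k$.

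If $y\in P$, then $h(y)=w(y)>w'(y)=h(\gamma y)>0$. Conversely, suppose that $h(y)>h(\gamma y)>0$ but $y\notin P$. Then $y=\gamma p$ with $p\in P$, and $\gamma y=\gamma^2p\in P$. This forces $\gamma^2=e$, whence $h(\gamma y)=w(p)>w'(p)=h(y)$, a contradiction. So the pair $(h(y),h(\gamma y))$ tells us whether $y\in P$, and if so it equals $(w(y),w'(y))$. Thus $h$ determines $w$ and $w'$.
\end{proof}

\section{Proof of the Main Proposition}\label{sec:proof}

By Proposition~\ref{prop:pack} we may record countably many auxiliary functions, as long as each can be made as sparse as prescribed. We use them first to reach the Hurewicz bound, in a form that survives the erasure of some coordinates. We then use them to descend to a prime power.

\subsection{The Hurewicz bound with erasures.}

\begin{prop}\label{prop:erase}
Let $K,n\in\N$, $b>(K+1)m/K$, and $\theta_k>0$ for $k\in\N$. There are $v\in C(X,[0,1]^n)$ and $\theta_k$-sparse functions $\psi_k$ with the following property. If $x_0,\dots,x_K$ are distinct points on which every $I_{\psi_k}$ is constant, then there are arbitrarily invariant sets $F$ with
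\begin{equation}\label{eq:agree}
\#\{(g,j)\in F\times[n]:v_j(gx_0)=\dots=v_j(gx_K)\}\le b|F|.
\end{equation}
\end{prop}

\begin{proof}
Exhaust $G$ by increasing nonempty finite sets $E_p$, and put $\mathcal O_0=C(X,(0,1)^n)$. At stage $p\ge1$ we choose $\psi_{4p-3},\dots,\psi_{4p}$. Let $\mathcal T_p$ be the compact set of $(1/p)$-separated $(K+1)$-tuples on which their four orbit maps are constant. Call $v$ \emph{$p$-good} if every tuple in $\mathcal T_p$ satisfies \eqref{eq:agree} for some $(E_p,1/p)$-invariant $F$. For fixed $F$, condition \eqref{eq:agree} is open in $v$ and the tuple jointly. Hence the $p$-good maps form an open set.

It suffices to choose the four functions so that a given nonempty open set $\mathcal O_{p-1}$ contains a $p$-good map. We then let $\mathcal O_p$ be an open ball of $p$-good maps, of radius less than $1/p$ and with closure in $\mathcal O_{p-1}$. The map in $\bigcap_p\mathcal O_p$ proves the proposition.

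Let $\mathcal O_{p-1}$ contain the closed ball of radius $2\delta$ about $v^0$. Choose $0<\eps<1/p$ such that $d(x,y)<\eps$ implies $\|v^0(x)-v^0(y)\|_\infty<\delta$. Fix an $\eps$-embedding $\pi:X\to[0,1]^\ell$. Choose $m'>m$ and $0<\theta<\min\{1,\theta_{4p-3},\dots,\theta_{4p}\}$ with
\[
m'+\ell\theta<\frac{Kb}{K+1}.
\]
Apply Lemma~\ref{lem:castle}, with each $S_i$ being $(E_p,1/p)$-invariant and so invariant that $(X,d_{S_i})$ has an $\eps$-embedding $\Pi_i$ into a complex $P_i$ of dimension less than $m'|S_i|$. Our four functions are those of part (5) of that lemma. Put
\[
\xi=\sum_l(\sigma_l\pi)\circ g_l^{-1},\qquad
\Xi_i(x)=\bigl(\Pi_i(x),(\xi(sx))_{s\in S_i'}\bigr)\in Q_i:=P_i\times([0,1]^\ell)^{S_i'}.
\]
Then $(K+1)\dim Q_i<Kb|S_i|$. Apply Lemma~\ref{lem:approx} to $\Pi_i$ and $x\mapsto(v^0(sx))_{s\in S_i}$, and then Lemma~\ref{lem:proj} on $Q_i$. We obtain $H_i:Q_i\to\R^{S_i\times[n]}$ such that
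\[
\|H_i(\Xi_i(x))_s-v^0(sx)\|_\infty<2\delta\qquad(x\in X,\ s\in S_i),
\]
and such that every projection of $H_i$ to more than $b|S_i|$ coordinates is at most $K$-to-one. Define $v(sx)=H_i(\Xi_i(x))_s$ for $x\in\supp\rho_i$ and $s\in S_i$. These closed levels are disjoint, so Tietze's theorem extends $v$ to $X$ with $\|v-v^0\|_\infty\le2\delta$.

Let $(x_0,\dots,x_K)\in\mathcal T_p$. The numbers $\rho_i(gx_t)$ and $\sigma_l(gx_t)$ do not depend on $t$. We claim that for some $i$ and $g$ the points $gx_t$ lie in $\{\rho_i>0\}$ and have distinct images under $\Xi_i$.

If $x_0\in s\{\rho_i>0\}$ with $s\in S_i$, take $g=s^{-1}$. The points $gx_t$ are $\eps$-separated for $d_{S_i}$, so $\Pi_i$ distinguishes them. Otherwise $\sigma_l(x_0)>0$ for some $l$, and $g_lx_0\in s\{\rho_i>0\}$ for some $i$ and $s\in S_i'$. Take $g=s^{-1}g_l$. Then the vectors $\xi(sgx_t)=\sigma_l(x_0)\pi(x_t)$ are distinct. This proves the claim.

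The $K+1$ vectors $(v(sgx_t))_{s\in S_i}=H_i(\Xi_i(gx_t))$ therefore agree in at most $b|S_i|$ coordinates. This is \eqref{eq:agree} for $F=S_ig$, so $v$ is $p$-good.
\end{proof}

\subsection{Descending to a prime power.}
The point of the next lemma is that the number of new coordinates does not depend on $\eps$.

\begin{lem}\label{lem:two}
Suppose that $r$ is not a prime power. Let $\Phi$ be a continuous map from $X$ to a metrizable space, with at most $r$ points in each fiber. For every $\eps>0$ there is $H\in C(X,[0,1]^2)$ that is nonconstant on each fiber consisting of $r$ points pairwise at distance at least $\eps$.
\end{lem}

\begin{proof}
Let $\mathcal T\subset X^r$ be the compact set of $\eps$-separated tuples on which $\Phi$ is constant. Apply an $\eps$-embedding $X\to[0,1]^\ell$ to each entry. For some $\eta>0$, this maps $\mathcal T$ equivariantly into the polyhedron
\[
\{z\in([0,1]^\ell)^r:\|z_s-z_t\|_\infty\ge\eta\text{ for }s\ne t\},
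\]
on which $\Sigma_r$ acts freely. Theorem~\ref{thm:top}(1) gives a $\Sigma_r$-equivariant map $\alpha:\mathcal T\to(\R^2)^r$ that misses the diagonal.

For $\mathbf x=(x_1,\dots,x_r)\in\mathcal T$ put $H(x_t)=\alpha_t(\mathbf x)$. If two tuples of $\mathcal T$ share an entry, both enumerate the whole fiber of that entry. They then differ by a permutation, and equivariance shows that $H$ is well defined. The map $(\mathbf x,t)\mapsto x_t$ is a quotient map from $\mathcal T\times[r]$ onto a closed subset of $X$, so $H$ is continuous there. Extend $H$ to $X$ by Tietze's theorem and rescale.
\end{proof}

\begin{prop}\label{prop:descend}
Let $\Phi$ be an equivariant continuous map from $X$ to a $G$-system, with at most $K$ points in each fiber. Given $\theta_k>0$ for $k\in\N$, there are $\theta_k$-sparse functions $\psi_k$ such that $(\Phi,I_{\psi_1},I_{\psi_2},\dots)$ has at most $\pp(K)$ points in each fiber.
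\end{prop}

\begin{proof}
By splitting $\N$ into finitely many infinite sets and iterating, it suffices to lower the bound from $r$ to $r-1$ when $r$ is not a prime power.

For $p\in\N$, Lemma~\ref{lem:castle} gives a $\min\{\theta_{3p-2},\theta_{3p-1},\theta_{3p}\}$-sparse function $\beta_p$ with $\{\beta_p>0\}$ full. Choose a finite set $F_p$ with $F_p^{-1}\{\beta_p>0\}=X$. Choose $\eps_p>0$ such that $d(x,y)\ge1/p$ implies $d(gx,gy)\ge\eps_p$ for all $g\in F_p$. Let $H^p$ be given by Lemma~\ref{lem:two} for $\eps_p$, and set
\[
(\psi_{3p-2},\psi_{3p-1},\psi_{3p})=(\beta_p,\ \beta_pH^p_1,\ \beta_pH^p_2).
\]

Suppose that $r$ distinct points $x_t$ have the same image under $\Phi$ and under all $I_{\psi_k}$. They are $(1/p)$-separated for some $p$. Pick $g\in F_p$ with $\beta_p(gx_1)>0$. The points $gx_t$ form an $\eps_p$-separated fiber of $\Phi$. On this fiber $\beta_p$ is a positive constant and $\beta_pH^p$ is constant. So $H^p$ is constant on it, a contradiction.
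\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $K=\lfloor a/(a-m)\rfloor$. Since $K+1>a/(a-m)$, we may choose
\[
(K+1)m/K<b<b_1<a'<a.
\]
Decrease $\theta$ so that $b+(K+1)n\theta<b_1$. Let $C$ and $(\theta_k)$ be as in Proposition~\ref{prop:pack}. Choose a $\theta$-sparse function $\omega$ equal to $1$ on $C$. Split $\{5,6,\dots\}$ into two infinite sets $N_1$ and $N_2$.

Apply Lemma~\ref{lem:castle} with a parameter $\theta'<\min\{\theta_1,\dots,\theta_4\}$, and call its four sparse functions $\psi_1,\dots,\psi_4$. Since $|S_i|>1/\theta'$, for small $\theta'$ there are sets $A_i\subset S_i\times[n]$ with $b_1|S_i|/(1-\theta')<|A_i|<a'|S_i|$. Define $\lambda\in C(X,[0,1]^n)$ by
\[
\lambda_j=\sum_i\ \sum_{s:(s,j)\in A_i}\rho_i\circ s^{-1}.
\]
The functions $\psi_1,\dots,\psi_4$ determine $\lambda$, and for all $\mu$,
\begin{equation}\label{eq:window}
\sum_j\mu(\{\lambda_j>0\})>b_1,\qquad\sum_j\mu(\supp\lambda_j)<a'.
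\end{equation}

Take $v$ and $(\psi_k)_{k\in N_1}$ from Proposition~\ref{prop:erase}, and put $u_j=(1-\omega)\lambda_jv_j$. We claim that $\Phi=(I_u,I_\lambda,(I_{\psi_k})_{k\in N_1})$ is at most $K$-to-one. Let $x_0,\dots,x_K$ lie in one fiber. Then $v_j(gx_t)$ is independent of $t$ whenever $\lambda_j(gx_0)>0$ and all $\omega(gx_t)$ vanish. By \eqref{eq:window} and Lemma~\ref{lem:avg}, for sufficiently invariant $F$ this happens for more than $(b_1-(K+1)n\theta)|F|>b|F|$ pairs $(g,j)\in F\times[n]$. By Proposition~\ref{prop:erase} the points are not distinct, which proves the claim.

Apply Proposition~\ref{prop:descend} to $\Phi$ to obtain $(\psi_k)_{k\in N_2}$. Proposition~\ref{prop:pack} gives $h$, supported in $C$, that determines every $\psi_k$ and hence $\lambda$. Property (1) holds because $\omega=1$ on $C$, and (3) holds by the choice of $(\psi_k)_{k\in N_2}$. If $I_h(x)=I_h(y)$, then $u_j(gx)\ne u_j(gy)$ forces $\lambda_j(gx)>0$. So (2) follows from \eqref{eq:window} and Lemma~\ref{lem:avg}.
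\end{proof}

\section{Minimal systems attaining the bound}\label{sec:sharp}

\subsection{Multiple points on products of graphs.}
Fix a prime power $q$. Let $\Delta$ be the standard simplex with $3q-1$ vertices, with the $\ell^1$ metric, and let $Z$ be its $1$-skeleton. Points in disjoint faces are at distance $2$. In the next lemma all $q$ points are separated in a \emph{single} coordinate. This will keep them apart when we pass to a limit.

\begin{lem}\label{lem:graph}
Suppose $(q-1)\ell<qN$, and let $\varphi:Z^N\to\R^\ell$ be continuous. There are $z^1,\dots,z^q\in Z^N$ with the same image, and $i\in[N]$, such that $z_i^1,\dots,z_i^q$ lie in pairwise disjoint faces of $\Delta$.
\end{lem}

\begin{proof}
The case $q=1$ is trivial. Otherwise identify $[q]$ with an elementary abelian group $\Gamma$, which permutes the factors of the polytope $\Delta^{\times q}$ by translation. Put $M=2q-1$ and let $P$ be the $M$-skeleton of this polytope. It is $(M-1)$-connected. Every point of $P$ has a coordinate in $Z$, because $q$ faces of dimension at least $2$ have total dimension greater than $M$.

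Let $P'$ be the union of the products of pairwise disjoint faces. By Theorem~\ref{thm:top}(3), $P'\subset P$ and $P'$ is $(M-1)$-connected. The complex $E=\Gamma^{*M}$ is free and has dimension $M-1$. Extending over one orbit of cells at a time, we obtain an equivariant map $E\to P'$. In the same way we obtain an equivariant homotopy in $P$ from this map to the constant map at a diagonal vertex. Together they define an equivariant map $\alpha$ from the cone $CE$ to $P$ that sends the base $E$ into $P'$.

Let $S\subset(CE)^N$ consist of the points with at least one coordinate in the base. Rescaling the cone parameters identifies $S$ equivariantly with $E^{*N}=\Gamma^{*MN}$. For $y\in S$ and $t\in\Gamma$, define $z^t\in\Delta^{\times N}$ by $z_i^t=\alpha(y_i)_t$. Extend $\varphi$ continuously to $\Delta^{\times N}$ and consider the equivariant map
\[
y\longmapsto\bigl(\varphi(z^t),\ \dist(z_1^t,Z),\dots,\dist(z_N^t,Z)\bigr)_{t\in\Gamma}\in(\R^{\ell+N})^\Gamma.
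\]
The quotient of the target by its diagonal has no nonzero fixed vectors, and has dimension $(q-1)(\ell+N)<MN$. By Theorem~\ref{thm:top}(2), some $y$ is sent into the diagonal. For each $i$ one of the points $z_i^t$ lies in $Z$, so all of them do. Finally, choose $i$ with $y_i$ in the base.
\end{proof}

\subsection{The construction.}
Say that a $G$-system $Y$ has \emph{rate at most} $a$ if, for all $\delta,\eta>0$ and sufficiently invariant $F$, the space $(Y,d_F)$ has a $\delta$-embedding into some $\R^\ell$ with $\ell\le(a+\eta)|F|$.

The shift $([0,1]^D)^G$ has rate at most $D$: project to the coordinates in $EF$ for a large finite set $E$. The system $B_1(a)$ has rate at most $a$. To see this, take a rational $b\in(a,a+\eta)$. Sampling on $b^{-1}\Z$ is injective on $B_1(a)$ by \eqref{eq:entire}, and this lattice has only finitely many integer translates. By compactness there is $L$ such that, for every $k\in\Z$, two signals agreeing on $b^{-1}\Z\cap[k-L,k+L]$ are at $d_{\{k\}}$-distance less than $\delta$. Now sample on $b^{-1}\Z\cap(F+[-L,L])$, which has at most $(a+\eta)|F|$ points when $F$ is sufficiently invariant.

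For $m<a$, the inequality $q\le a/(a-m)$ is equivalent to $(q-1)a\le qm$. So the following proposition proves part (2) of Main Theorems~\ref{main:1} and~\ref{main:2}.

\begin{prop}\label{prop:sharp}
Let $Y$ have rate at most $a$, and let $m\ge0$ satisfy $(q-1)a\le qm$. There is a minimal $G$-system $X$ with URPC and mean dimension $m$ such that every equivariant continuous map $X\to Y$ has a fiber with at least $q$ points.
\end{prop}

\begin{proof}
Let $\Omega$ be a free minimal Cantor $G$-system with URPC. By freeness, a small neighborhood of a point of $\Omega$ has many disjoint translates, so its measure is small uniformly in $\mu$. Fix an integer $n>m$. On $\Omega\times Z^{G\times[n]}$ use the maximum of a metric on $\Omega$ and a compatible metric $d'$ with $d'(z,z')\ge\max_i\|z(e,i)-z'(e,i)\|_1$. Choose finite sets $E_j$ increasing to $G$ such that agreement on $E_j\times[n]$ implies $d'<1/j$.

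A \emph{template} is a locally constant map $\tau:\Omega\times[n]\to Z\sqcup\{*\}$. Its \emph{holes} are the points of $\tau^{-1}(*)$. It defines the subsystem
\[
X(\tau)=\{(\omega,z):z(g,i)=\tau(g\omega,i)\text{ whenever }\tau(g\omega,i)\ne*\}.
\]
For clopen $H\subset\Omega\times[n]$ put $s(H)=\max_\mu\sum_i\mu\{\omega:(\omega,i)\in H\}$. This function is subadditive.

Start with $\tau_0\equiv*$ and $P_0=\varnothing$. We construct templates $\tau_j$ with sets of holes $H_j$, and increasing finite sets $P_j\subset H_j$ of protected holes. For $j\ge1$, the template $\tau_j$ will agree with $\tau_{j-1}$ outside $H_{j-1}$, and
\begin{equation}\label{eq:holes}
m<s(H_j)<m+1/j.
\end{equation}
Stage $j$ has three steps.

\emph{Inserting patterns.} Take a finite $(1/j)$-dense set of points $(\omega^l,z^l)$ in $X(\tau_{j-1})$. Let $W_l$ be a neighborhood of $\omega^l$ of diameter less than $1/j$ on which $\omega\mapsto\tau_{j-1}(g\omega,i)$ is constant for all $(g,i)\in E_j\times[n]$. The sets $W_l$ are uncountable. So we can pick one point in each, lying in distinct orbits that avoid the projection of $P_{j-1}$ to $\Omega$. Take clopen neighborhoods $U_l\subset W_l$ of these points so small that the sets $gU_l\times[n]$, over all $l$ and $g\in E_j$, are pairwise disjoint, miss $P_{j-1}$, and have a union with $s$-value less than $s(H_{j-1})-m$.

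Redefine the template to be $z^l(g,i)$ on $gU_l\times\{i\}$. This changes only holes, and the remaining holes still have $s>m$. Every orbit of $\Omega$ visits every $U_l$. Hence every orbit of the new subsystem is $(2/j)$-dense in $X(\tau_{j-1})$.

\emph{Adjusting the density.} Partition the holes into clopen pieces, each with $s$-value less than $1/(j(|P_{j-1}|+1))$. Fill the pieces that miss $P_{j-1}$ with a constant, one at a time, stopping as soon as the holes have $s<m+1/j$. This must happen, because the pieces meeting $P_{j-1}$ have total $s$-value less than $1/j$. Each filling lowers $s$ by less than $1/j$. So the resulting template $\tau_j$ satisfies \eqref{eq:holes}.

\emph{Protecting a block.} Since $(q-1)a<q\,s(H_j)$, there are an $(E_j,1/j)$-invariant set $F_j$ and a $(1/j)$-embedding $\varphi_j:(Y,d_{F_j})\to\R^{\ell_j}$ with $(q-1)\ell_j<q\,s(H_j)|F_j|$. Averaging against a measure that attains $s(H_j)$, we find $\omega_j$ such that
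\[
J_j=\{(g,i)\in F_j\times[n]:(g\omega_j,i)\in H_j\}
\]
has at least $s(H_j)|F_j|$ elements. Thus
\begin{equation}\label{eq:block}
|J_j|>m|F_j|,\qquad(q-1)\ell_j<q|J_j|.
\end{equation}
Put $P_j=P_{j-1}\cup\{(g\omega_j,i):(g,i)\in J_j\}$.

Let $X=\bigcap_jX(\tau_j)$. It is an extension of $\Omega$, so it has URPC, and it is minimal by the first step. Protected holes are never filled. We may therefore fix a point of $X$ over $\omega_j$ and vary its coordinates in $J_j$ freely. This gives a continuous map $\iota_j:Z^{J_j}\to X$ that does not decrease distances, from the maximum metric to $d_{F_j}$. Since $Z^{J_j}$ contains the cube $[0,2]^{J_j}$, Lebesgue's covering theorem gives $\Widim_1(X,d_{F_j})\ge|J_j|$. Hence $\mdim X\ge m$.

For the reverse inequality, fix $j$ and $F$. Partition $\Omega$ into clopen sets of $d_F$-diameter less than $1/j$ on which $\omega\mapsto\tau_j(g\omega,i)$ is constant for all $(g,i)\in E_jF\times[n]$. Record the piece containing $\omega$ and the coordinates of $z$ at the holes in $E_jF\times[n]$. This is a $(1/j)$-embedding of $(X,d_F)$ into a disjoint union of powers of $Z$. By \eqref{eq:holes} and Lemma~\ref{lem:avg}, the target has dimension at most $(m+1/j)|E_jF|$ for sufficiently invariant $F$. Hence $\mdim X\le m$.

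Finally, let $f:X\to Y$ be equivariant and continuous. By \eqref{eq:block}, Lemma~\ref{lem:graph} applies to $\varphi_j\circ f\circ\iota_j$. It gives points $z^1,\dots,z^q$ and an index $(g,i)\in J_j$. The points $g\iota_j(z^t)$ are $2$-separated in $X$, and their images under $f$ are pairwise within $1/j$. A subsequential limit as $j\to\infty$ gives $q$ distinct points in one fiber.
\end{proof}

\section{Systems without the marker property}\label{sec:nomarker}

We now prove Main Theorem~\ref{main:3}. Two orbits may be far apart only briefly, and without towers this gives too few equations for a general position argument. We remedy this with an observable that has a long memory but few parameters. It keeps the orbits apart throughout a long time interval.

\subsection{Choice of parameters.}
Let $\dim(X,T)=m$ and $r=K+1$. For $\eps>0$, let $\mathcal G_\eps$ be the set of $f\in C(X,\R^D)$ such that $I_f$ is nonconstant on every $\eps$-separated $r$-tuple. It is open by compactness, and the set in Main Theorem~\ref{main:3}(1) is $\bigcap_j\mathcal G_{1/j}$. By Baire's theorem it suffices to show that $\mathcal G_\eps$ is dense. Fix $f_0\in C(X,\R^D)$ and $\delta>0$.

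Since $m<KD/r$, we may choose $m'>m$ and $\kappa>0$ with
\begin{equation}\label{eq:kappa}
m'(1+\kappa)+\kappa<KD/r.
\end{equation}
Put $c_*=\kappa/(2+2\kappa)$. Choose a cover by nonempty open sets $V_1,\dots,V_n$ of diameter less than $\eps$, on each of which $f_0$ oscillates by less than $\delta$, with $\int(\sum1_{V_i}-1)\,d\mu<m'$ for all $\mu$. Let $\phi=(\phi_i):X\to\R^n$ be a partition of unity with $\supp\phi_i\subset V_i$. For a probability vector $y$, let $o(y)$ be the dimension of the smallest face of the simplex containing it. Lemma~\ref{lem:avg}, applied to $\sum1_{\supp\phi_i}-1$, gives $L\in\N$ with
\begin{equation}\label{eq:order}
\sum_{j=0}^{L-1}o\bigl(\phi(T^{-j}x)\bigr)<m'L\qquad(x\in X).
\end{equation}

Fix $0<\gamma<1/2$ with $3nr\gamma<\kappa c_*$. For an integer $N\ge2$, put $\ell=\lceil\gamma N\rceil$ and $\zeta_l=N^{-1/N}e^{2\pi\ii l/(4N)}$. Define the continuous map
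\[
\Xi_N(x)=\Bigl(\bigl(\phi(T^{-j}x)\bigr)_{0\le j<\ell},\ \Bigl(\sum_{j\ge0}\zeta_l^{\,j}\phi(T^{-j}x)\Bigr)_{1\le l\le\ell}\Bigr)\in\mathbb E_N:=(\R^n)^\ell\times(\mathbb C^n)^\ell.
\]
The real dimension of $\mathbb E_N$ is $3n\ell$. Let $a_j:\mathbb E_N\to\R^n$ be the coordinate projection with $a_j(\Xi_N(x))=\phi(T^{-j}x)$. If $\xi=\Xi_N(x)$ and $\xi'=\Xi_N(Tx)$, then
\begin{equation}\label{eq:rec}
\xi'=A\xi+Ba_0(\xi'),\qquad a_{j+1}(\xi')=a_j(\xi)\quad(0\le j<\ell-1).
\end{equation}
Here $A$ and $B$ are linear. The map $A$ is a nilpotent shift on the first factor and multiplication by the numbers $\zeta_l$ on the second, so its spectral radius is less than one.

\subsection{Keeping orbits apart.}

\begin{lem}\label{lem:apart}
If $\phi(x)\ne\phi(y)$, then for all sufficiently large $N$,
\begin{equation}\label{eq:apart}
\|\Xi_N(T^tx)-\Xi_N(T^ty)\|_\infty\ge e^{-N}\qquad\text{for all integers }t\in[N,2N].
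\end{equation}
\end{lem}

\begin{proof}
Choose $i$ such that $c_k=\phi_i(T^kx)-\phi_i(T^ky)$ has $c_0\ne0$. Suppose that for infinitely many $N$ the inequality fails at some $t=t_N$. Then
\begin{equation}\label{eq:fail}
|c_k|\le e^{-N}\quad(t-\ell<k\le t),\qquad
\Bigl|\sum_{k\le t}\zeta_l^{-k}c_k\Bigr|\le N^2e^{-N}\quad(1\le l\le\ell).
\end{equation}
Let $\chi$ be a smooth function on $\R/\Z$ supported in $(0,\gamma/4)$. Multiply the sums in \eqref{eq:fail} by $\chi(l/4N)/(4N)$ and add over $l$. Along our sequence of $N$ we get
\[
\sum_{k\le t_N}N^{k/N}\chi_N(k)c_k\longrightarrow0,
\qquad\text{where }\chi_N(k)=\sum_{j\in\Z}\widehat\chi(k+4Nj).
\]
The sum of $|\chi_N|$ over a period is at most $\|\widehat\chi\|_{\ell^1}$, so the terms with $k<-2N$ contribute $O(N^{-2})$. For $|k|\le2N$ we have $\chi_N(k)=O((1+|k|)^{-4})$ uniformly in $N$, and $N^{k/N}\le(1+|k|)^2$ by concavity of the logarithm. For fixed $k$ we have $N^{k/N}\chi_N(k)\to\widehat\chi(k)$, and $t_N\to\infty$. Dominated convergence gives $\sum_k\widehat\chi(k)c_k=0$.

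So $c$ has a spectral gap. By the first part of \eqref{eq:fail} and Lemma~\ref{lem:gap}(2), $c=0$, a contradiction.
\end{proof}

\subsection{Finite-dimensional perturbation.}
Let $\mathcal T_N\subset X^r$ be the compact set of tuples in which every two entries satisfy \eqref{eq:apart}.

\begin{lem}\label{lem:poly}
Let $N$ be so large that $\ell\ge L$ and $r(3n\ell+nL)\le\kappa c_*N$. Let $\mathcal P$ be the space of real polynomial maps $\mathbb E_N\to\R^D$ of degree at most $p$, where $p\ge r(N+1)$. For a dense set of $H\in\mathcal P$, the map $I_{H\circ\Xi_N}$ is nonconstant on every tuple in $\mathcal T_N$.
\end{lem}

\begin{proof}
Intervals in this proof consist of integers. Put $J_0=[N,2N]$. For $(x_1,\dots,x_r)\in\mathcal T_N$ and $t\in J_0$, put $\xi_{i,t}=\Xi_N(T^tx_i)$. The \emph{type} of the tuple records which of the $\xi_{i,t}$ are equal, and which coordinates of the vectors $a_j(\xi_{i,t})$, $j<L$, are nonzero. There are finitely many types. Fix one; all choices below depend only on it.

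For an interval $J\subset J_0$, let $\nu(J)$ be the number of distinct vectors $\xi_{i,t}$ with $t\in J$. Summing \eqref{eq:order} over these vectors gives:
\begin{itemize}
\item[$(*)$] for some $j<L$, the list of their images under $a_j$ lies in a fixed affine space of dimension less than $m'\nu(J)$.
\end{itemize}
We claim that for some nonempty $J$, the family $(\xi_{i,t})_{i\in[r],t\in J}$ lies in a fixed affine space $W$ with
\begin{equation}\label{eq:dimW}
\dim W<\frac{KD}r\,\nu(J).
\end{equation}

\emph{Case 1: $\nu(J_0)\ge c_*N$.} Take $J=J_0$ and $j$ as in $(*)$. We have $a_0(\xi_{i,t})=a_j(\xi_{i,t+j})$ for $t\le2N-j$. By \eqref{eq:rec}, the whole family is a linear function of the list in $(*)$, the $r$ initial vectors $\xi_{i,N}$, and the $rj$ vectors $a_0(\xi_{i,t})$ with $t>2N-j$. Thus we may take
\[
\dim W<m'\nu(J)+r(3n\ell+nL)\le(m'+\kappa)\nu(J),
\]
and \eqref{eq:kappa} gives \eqref{eq:dimW}.

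\emph{Case 2: $\nu(J_0)<c_*N$.} Obtain $J_{k+1}$ from $J_k$ by deleting $\nu(J_k)$ integers at each end. Stop at the first $k$ with $\nu(J_k)\le(1+\kappa)\nu(J_{k+1})$, and put $J=J_{k+1}$. Until then the numbers $\nu(J_k)$ decrease geometrically, so at most $2\nu(J_0)(1+\kappa)/\kappa<N$ integers are deleted in total. Hence the intervals stay nonempty and the process stops.

Fix $i$. Among the first $\nu(J_k)+1$ times in $J_k$ there are $s<s'\le\min J$ with $\xi_{i,s}=\xi_{i,s'}$. Among the last $\nu(J_k)+1$ there are $u'>u\ge\max J$ with $\xi_{i,u}=\xi_{i,u'}$. Extend $(\xi_{i,t})_{s\le t\le u'}$ to a sequence $(\tilde\xi_t)_{t\in\Z}$ that has period $s'-s$ on $(-\infty,s']$ and period $u'-u$ on $[u,\infty)$. This sequence is bounded and its consecutive terms satisfy \eqref{eq:rec}. So for any $j<L$,
\[
\tilde\xi_t=\sum_{h\ge0}A^hB\,a_j(\tilde\xi_{t-h+j}).
\]
Choose $j$ by applying $(*)$ to $J_k$. The formula expresses every $\xi_{i,t}$ with $t\in J$ as a fixed linear function of that list. Thus we may take $\dim W<m'\nu(J_k)\le m'(1+\kappa)\nu(J)$, and \eqref{eq:kappa} again gives \eqref{eq:dimW}.

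Now consider the semialgebraic set $\mathcal S$ of pairs $((\xi_{i,t}),H)\in W\times\mathcal P$ such that the $\xi_{i,t}$ have exactly the equalities prescribed by the type, and
\begin{equation}\label{eq:equal}
H(\xi_{1,t})=\dots=H(\xi_{r,t})\qquad(t\in J).
\end{equation}
Form a graph on the $\nu(J)$ distinct vectors by joining those that occur at a common time in $J$. The $r$ vectors at each time are distinct, so there are at most $\nu(J)/r$ components. Condition \eqref{eq:equal} says that $H$ is constant on each component. Maps in $\mathcal P$ take arbitrary values at $\nu(J)\le p$ distinct points. So for fixed $(\xi_{i,t})$, condition \eqref{eq:equal} has codimension at least $D\nu(J)(1-1/r)=KD\nu(J)/r$ in $\mathcal P$.

By \eqref{eq:dimW}, $\dim\mathcal S<\dim\mathcal P$, so the projection of $\mathcal S$ to $\mathcal P$ is nowhere dense. Every $H$ outside these finitely many projections has the required property.
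\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:3}(1)]
Let $\mathcal A\subset C(X,\R^D)$ be the closure of the maps that are polynomials in finitely many of the vectors $\phi(T^{-j}x)$, $j\ge0$. It contains $\sum_i\phi_if_0(y_i)$, where $y_i\in V_i$, and this map is within $\delta$ of $f_0$. Truncating the series in $\Xi_N$ shows that $\mathcal A$ also contains $H\circ\Xi_N$ for every polynomial map $H$.

Let $\mathcal U_N$ be the open subset of $\mathcal A$ on which $I_f$ is nonconstant on every tuple in $\mathcal T_N$. A polynomial in finitely many $\phi(T^{-j}x)$ has the form $H\circ\Xi_N$ for all large $N$. So by Lemma~\ref{lem:poly}, $\bigcup_{N\ge N_0}\mathcal U_N$ is dense in $\mathcal A$ for every $N_0$. By Baire's theorem, some $f\in\mathcal A$ within $2\delta$ of $f_0$ lies in infinitely many $\mathcal U_N$.

The entries of an $\eps$-separated $r$-tuple have distinct images under $\phi$. By Lemma~\ref{lem:apart}, the tuple lies in $\mathcal T_N$ for all large $N$. Hence $I_f$ is nonconstant on it, and $f\in\mathcal G_\eps$.
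\end{proof}

\subsection{Optimality.}

\begin{proof}[Proof of Main Theorem~\ref{main:3}(2)]
Let $R$ be an irrational rotation of $\R/\Z$. Since $K(1-m/D)\le1$, there are disjoint open arcs $A_1,\dots,A_K$ of length $1-m/D$. Put
\[
X=\{(t,\omega,y)\in[K]\times\R/\Z\times([-1,1]^D)^\Z:y_k=0\text{ whenever }R^k\omega\in A_t\},
\]
and let $T$ fix $t$, rotate $\omega$ and shift $y$. This system has the marker property, because it is an extension of $R$. In a window of length $N$, the number of free real coordinates of $y$ is $mN+o(N)$, uniformly in $t$ and $\omega$. These coordinates fill a cube, so $\mdim X\ge m$. Recording $t$, $\omega$ and the window maps $X$ into a polyhedron of dimension $mN+o(N)$, so $\mdim X\le m$. Hence $\dim(X,T)=m$.

Let $f_0(t,\omega,y)=y_0$ and $f=f_0+w$ with $\|w\|_\infty<1/2$. Fix $\omega$. Let $t(k)$ be the index of the arc containing $R^k\omega$, or $1$ if there is none. The tuples $(y^t)_{t\in[K]}$ with all $x^t=(t,\omega,y^t)\in X$ form a compact convex set. The formula
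\[
\tilde y^t_k=w(T^kx^{t(k)})-w(T^kx^t)
\]
defines a continuous map of this set into itself, which has a fixed point by the Schauder--Tychonoff theorem. At a fixed point, $f(T^kx^t)=w(T^kx^{t(k)})$ is independent of $t$ for every $k$. So the distinct points $x^1,\dots,x^K$ lie in one fiber of $I_f$.
\end{proof}

\begin{rem}\label{rem:six}
Without the marker property, the prime-power bound fails even for dynamical dimension. Let $T$ be the identity on the $5$-skeleton $X$ of a simplex $\Delta$ with $48$ vertices, so that $\dim(X,T)=5$. We show that every continuous $f:X\to\R^6$ has a fiber with at least six points, by a partial coincidence argument as in \cite{CL}.

Extend $f$ to $\Delta$. A point of $(\Z/7)^{*48}$ is a formal convex combination $\sum_{i\in\Z/7}t_ix_i$ of points in disjoint faces of $\Delta$. Send it first to
\[
\bigl(t_i,\ t_i\dist(x_i,X),\ t_if_1(x_i),\dots,t_if_5(x_i)\bigr)_i
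\]
modulo the diagonal, a vector in a $42$-dimensional representation. Send it also to $(\max\{t_if_6(x_i)-s,0\})_i$, where $s$ is the sixth largest of the seven numbers $t_if_6(x_i)$. This vector has at most five nonzero entries.

Suppose the two maps have no common zero. They then give an equivariant map from the $46$-connected space $(\Z/7)^{*48}$ to the join of $S^{41}$ with the $4$-skeleton of a $6$-simplex. That join is a free $\Z/7$-complex of dimension $46$, which contradicts Dold's theorem \cite{Dol}. At a common zero all $t_i$ equal $1/7$. One of the seven faces has at most six vertices, so all $x_i$ lie in $X$, and six of them have the same image.
\end{rem}

\end{document}
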